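\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\pf}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\FF}{{\bf F}}
\newcommand{\PP}{{\bf P}}
\newcommand{\Aff}{{\bf A}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tri}[1]{\langle #1\rangle}

\title{Fermat varieties, sparse multiples and unirationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Shioda and Katsura, the Fermat surface of degree $d\geq 4$
in characteristic $p$ is unirational only if some power of $p$ is $-1$
modulo $d$. For fixed $p$ these degrees have density zero. We show that the
opposite happens in higher dimension: the proportion of degrees for which the
Fermat variety of dimension $n$ is unirational tends to one as $n$ grows,
although it is less than one for each $n$. For almost all prime degrees a fixed
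dimension suffices, and dimension $11$ is enough when $d$ is prime and the
order of $p$ modulo $d$ exceeds $d^{3/4}$.
\end{abstract}

\maketitle

\section*{Introduction}
In characteristic $p>0$ a variety of general type can be unirational. The
standard examples, due to Shioda \cite{Sh}, are among the Fermat varieties
$X^n_d$ of dimension $n$ and degree $d$ prime to $p$, which are of general
type for $d>n+2$. Shioda and Katsura \cite{SK} took up the problem of deciding
which Fermat varieties are unirational, and they solved it for surfaces: if
$d\geq 4$, then $X^2_d$ is unirational exactly when $d$ divides $p^\nu+1$ for
some $\nu$. This condition is sufficient in every dimension $n\geq 2$ (see
\cite{SK} for even $n$ and \cite{Sm} in general), but for fixed $p$ it holds
only for a set of degrees of density zero. For $n>2$ the problem is open. As
far as we know, no dimension was known in which a positive proportion of the
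degrees give unirational varieties.

Here we determine what happens for a typical degree. If $n(d)$ tends to
infinity, however slowly, then $X_d^{n(d)}$ is unirational for almost all $d$
prime to $p$, and this is false if $n(d)$ is constant. If only prime degrees
are considered, a constant dimension, independent of $p$, does suffice
(Theorem \ref{main}). We also show that $X^n_\ell$ is unirational for
$n\geq 11$ if $\ell$ is a prime and $p$ has order greater than $\ell^{3/4}$
modulo $\ell$. For some degrees this gives a complete answer. For instance, if
$11\leq n\leq 21$ and $p\neq 23$, then $X^n_{23}$ is unirational if and only
if $p\not\equiv 1$ mod $23$ (section \ref{primes}). We do not classify all
triples $(p,d,n)$, and we obtain no new unirational varieties of dimension at
most $10$.

The method is to replace $X^n_d$ by a Fermat variety $X^n_D$ which covers it,
where the multiple $D$ of $d$ is a sum of few powers of $p$. Cheng \cite{Ch}
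proved that general complete intersections whose equations are built from
Frobenius powers in a prescribed way are unirational in large dimension, and
section \ref{param} is close to his work. We need the Fermat variety itself
and a bound which depends only on the number of summands of $D$, so we give a
direct proof, by a variant of Morin's induction (\cite{Mo}, \cite{PS}).
Section \ref{sparse} shows that most integers have such a multiple. For prime
$d$ and $p=2$ this is known, see Elsholtz \cite{El}; the average over $d$ of
the least number of summands is studied, for $p=2$, in \cite{ILM}. The
parametrization is then the composition below, where the dimension $n$ needed
depends only on $r$.
$$
\PP^a\;\dashrightarrow\;X^n_D\;\longrightarrow\;X^n_d,\qquad\quad
d\mid D,\quad D=p^{a_1}+\ldots+p^{a_r}.
$$

\section{The Fermat varieties and their covers}

\subsection{The Fermat varieties}\label{fermat}
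We work over an algebraically closed field $k$ of characteristic $p>0$, and
$d\geq 2$ is an integer prime to $p$. For $n\geq 1$ the Fermat variety is
$$
X^n_d\,:=\,Z(x_1^d+\ldots+x_{n+2}^d)\qquad(\subset\PP^{n+1}).
$$
It costs nothing to treat, for $N\geq 3$ and a polynomial
$f\in k[u_1,\ldots,u_m]$, the affine hypersurfaces
$$
Y_{d,N,f}\,:=\,Z(x_1^d+\ldots+x_N^d+f(u))\qquad(\subset\Aff^{N+m}).
$$
They are irreducible, because the equation is monic in $x_1$ and its part of
highest degree in the $x_i$ is irreducible. If $f=u_1^d+\ldots+u_m^d$, then
$Y_{d,N,f}$ is the cone over $X_d^{N+m-2}$.

\subsection{Free extensions}\label{free}
Let $K\supset k$ be a perfect field. By a {\it free extension} of $K$ we mean
the perfect closure of a rational function field $K(t_1,\ldots,t_a)$. A free
extension of a free extension is free. Finitely many elements of a free
extension lie in some field $K(t_1^{1/q},\ldots,t_a^{1/q})$, with $q$ a power
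of $p$, and this is again a rational function field. Thus an irreducible affine
variety $Y$ over $k$ is unirational if it has a point in a free extension of $k$
whose coordinates have transcendence degree $\dim Y$ over $k$.

Taking $q$-th roots is additive, so $\sum c_iy_i^q$ is the $q$-th power of the
linear form $\sum c_i^{1/q}y_i$. Irreducibility and dimension can be checked on
the perfection of a variety, as it has the same underlying space. We will use
the following consequence. Let $B$ be an irreducible variety, and consider
affine-linear equations on $\Aff^m$ whose coefficients are $p$-power roots of
regular functions on $B$ and whose linear parts are independent at each point
of $B$. Their solution set in $B\times\Aff^m$ is irreducible of the expected
dimension, and the perfect closure of its function field is a free extension of
that of $B$.

\subsection{The weight of a degree}\label{weight}
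The {\it weight} $w(d)$ is the least $r\geq 1$ such that $d$ divides a sum
$$
D\,=\,q_1+\ldots+q_r
$$
of $r$ powers of $p$, repetitions allowed. One has $2\leq w(d)\leq d$.
Multiplying the $q_j$ by powers of $p$ which are $1$ modulo $d$, we may and will
assume that
$$
q_{j+1}\,\geq\,3q_j\qquad(j=1,\ldots,r-1).
$$
Let $\epsilon\in k$ satisfy $\epsilon^d=-1$. The finite monomial map
$(x_i,x_i',u)\mapsto(x_i^{D/d},\epsilon(x_i')^{D/d},u)$ sends the hypersurface
\begin{equation}\label{cover}
\sum_{i=1}^M\bigl(x_i^D-(x'_i)^D\bigr)\,+\,f(u)\,=\,0
\end{equation}
to $Y_{d,2M,f}$. Therefore $Y_{d,2M,f}$ is unirational if (\ref{cover}) has a
solution of transcendence degree $2M+m-1$ in a free extension of $k$.

\subsection{Two obstructions}\label{obstructions}
A theorem of Esnault \cite{Es} says that a smooth projective variety $X$ over
$\FF_Q$, whose Chow group of zero cycles over the algebraic closure of its
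function field is $\ZZ$, has $\sharp X(\FF_Q)\equiv 1$ mod $Q$. It applies if
$X$ becomes unirational over $k$. Point counts are used in a similar way for
Fermat varieties in \cite{RW}. We consider the varieties
$$
X_\gamma\,:=\,Z(F_\gamma),\qquad
F_\gamma=\gamma_1x_1^d+\ldots+\gamma_{n+2}x_{n+2}^d\qquad
(\gamma_i\in\FF_Q^\times),
$$
which are isomorphic to $X_d^n$ over $k$.

First let $Q=p^{n+2}$, $d=Q-1$, and let the $\gamma_i$ be a basis of $\FF_Q$
over $\FF_p$. Since $x^d\in\{0,1\}$ for $x\in\FF_Q$, the set $X_\gamma(\FF_Q)$
is empty. As a Fermat variety of degree $d$ maps onto those whose degree divides
$d$, we get:

\smallskip
(a) if $p^{n+2}-1$ divides $d$, then $X^n_d$ is not unirational.

\smallskip
Next let $Q=p\equiv 1$ mod $d$ and $d\geq n+2$. The number of zeros of
$F_\gamma$ in $\FF_p^{n+2}$ is congruent modulo $p$ both to
$1-\sharp X_\gamma(\FF_p)$ and to
$$
-\sum_{x\in\FF_p^{n+2}}F_\gamma(x)^{p-1}\,=\,
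\pm\sum_e\frac{(p-1)!}{e_1!\cdots e_{n+2}!}\,
\gamma_1^{e_1}\cdots\gamma_{n+2}^{e_{n+2}},
$$
where the $e_i$ run over the positive multiples of $(p-1)/d$ with sum $p-1$.
This is a non-empty combination, with non-zero coefficients, of distinct
characters of $(\FF_p^\times)^{n+2}$. So it is non-zero for some $\gamma$, and:

\smallskip
(b) if $p\equiv 1$ mod $d$ and $d\geq n+2$, then $X_d^n$ is not unirational.

\section{The parametrization}\label{param}

\subsection{The length of a polynomial}\label{length}
Fix $r\geq 2$ and powers $q_1<\ldots<q_r$ of $p$. We write
$[m]=\{1,\ldots,m\}$. For a subset $S\subset[r]$ and a map $i:S\rightarrow[m]$
we put
$$
y^{S,i}\,:=\,\prod_{j\in S}y_{i(j)}^{q_j}.
$$
The pair $(S,i)$ can be read off from the digits in base $p$ of the exponents,
so these monomials are distinct. A linear combination of the $y^{S,i}$ with $S$
fixed is a {\it form of type $S$}. A polynomial has {\it length $\leq e$} if it
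is a sum of forms whose types have at most $e$ elements. Linear substitutions
preserve the type of a form.

Let $C:=r2^{r-1}$, the number of pairs $(S,j)$ with $j\in S\subset[r]$. We
define
$$
s_1:=0,\qquad s_{e+1}:=(C+1)(s_e+1)^e\quad(1\leq e<r),\qquad
M_r:=r\,s_r^{\,r-1}.
$$
These numbers do not depend on $p$ or on the $q_j$, and $M_r$ increases with
$r$.

\subsection{Linear subspaces}\label{subspaces}
Suppose that we are given at most $C$ forms in $s_{e+1}$ variables over an
algebraically closed field, each with a type having $e$ elements. Then they all
vanish on some linear subspace of dimension $s_e$.

Indeed, assume that they vanish on the span of independent vectors
$v_1,\ldots,v_t$, with $t<s_e$, and let $v$ vary in a complement of this span.
For each form $\phi$, the polynomial
$\phi(\tau_1v_1+\ldots+\tau_tv_t+\tau_{t+1}v)$ in $\tau$ has at most $(t+1)^e$
coefficients, and each is zero or homogeneous of positive degree in $v$. Since
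$s_{e+1}-t>C(t+1)^e$, all these coefficients have a common zero $v\neq 0$, which
we take as $v_{t+1}$.

\subsection{Adapted polynomials}\label{adapted}
Let $1\leq e\leq r$ and let
$$
g\,=\,\sum_{\sharp S\leq e}\ \sum_{i:S\rightarrow[m]}c_{S,i}\,y^{S,i}
$$
be a polynomial of length $\leq e$ in $m\geq s_e$ variables over a perfect field
$K\supset k$. For $T\subset[r]$ with $\sharp T=e-1$, $j\notin T$ and
$i:T\rightarrow[s_e]$ we define a linear form
$$
L_{T,j,i}\,:=\,\sum_{\nu>s_e}\bigl(c_{T\cup\{j\},\,i_\nu}\bigr)^{1/q_j}\,y_\nu,
$$
where $i_\nu$ extends $i$ by $j\mapsto\nu$. There are at most $C(s_e+1)^{e-1}$
of these, and no coefficient of $g$ is used twice. We call $g$
{\it $e$-adapted} if
\begin{enumerate}
\item[(A1)] $c_{S,i}=0$ whenever $\sharp S=e$ and $i(S)\subset[s_e]$,
\item[(A2)] the linear forms $L_{T,j,i}$ are linearly independent.
\end{enumerate}
There is no condition on the coefficients with $\sharp S<e$.

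\subsection{Proposition}\label{induction}
An $e$-adapted polynomial in $m$ variables over a perfect field $K\supset k$ has
a zero in a free extension of $K$ whose coordinates have transcendence degree
$m-1$ over $K$.

\pf
A $1$-adapted polynomial is $L_1^{q_1}+\ldots+L_r^{q_r}+c$, with independent
linear forms $L_j$. Complete these to a coordinate system, let all coordinates
except $L_1$ be indeterminates, and solve for $L_1$.

Assume the result for some $e<r$ and let $g$ be $(e+1)$-adapted. Put $s=s_{e+1}$
and write $y=(v,a)$, where $v$ consists of the first $s$ variables. By (A1),
$g(v,a)$ has length $\leq e$ as a polynomial in $v$. Its part of type $T$, for
$\sharp T=e$, is
$$
\sum_{i:T\rightarrow[s]}c_{T,i}\,v^{T,i}\;+\;
\sum_{j\notin T}\Bigl(\sum_{i:T\rightarrow[s]}L_{T,j,i}(a)^{q_j}\,v^{T,i}\Bigr).
$$
There is at least one $j\notin T$. We add the first sum to one of the terms in
brackets, and so write this part as $\sum_{j\notin T}\phi_{T,j}(a;v)$. The
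coefficients of the form $\phi_{T,j}$ are $q_j$-th powers of affine-linear
functions of $a$. By (A2), the linear parts of these functions, taken for all
$T$ and $j$ together, are independent.

A matrix $\gamma\in\GL_s$ acts invertibly on the forms of each type. Hence
$$
\phi_{T,j}(a;\gamma v)\,=\,
\sum_{i:T\rightarrow[s]}E_{T,j,i}(\gamma,a)^{q_j}\,v^{T,i},
$$
where the $E_{T,j,i}$ are affine-linear in $a$, with coefficients which are
$p$-power roots of polynomials in $\gamma$, and with independent linear parts
for every $\gamma$. Let
$$
I\,:=\,\{\,(\gamma,a)\in\GL_s\times\Aff^{m-s}\,:\;
E_{T,j,i}(\gamma,a)=0\ \mbox{ whenever }\ i(T)\subset[s_e]\,\}.
$$
By \ref{free}, $I$ is irreducible and has a generic point $(\gamma,a)$ with
coordinates in a free extension $K'$ of $K$. The equations of $I$ say that all
$\phi_{T,j}(a;\cdot)$ vanish on the span of the first $s_e$ columns of
$\gamma$. So the projection $I\rightarrow\Aff^{m-s}$ is surjective by
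\ref{subspaces}, and $a$ has transcendence degree $m-s$ over $K$.

We claim that $g'(v):=g(\gamma v,a)$ is $e$-adapted over $K'$. For $\sharp T=e$
its coefficient of $v^{T,i}$ is $\sum_{j\notin T}E_{T,j,i}(\gamma,a)^{q_j}$,
which gives (A1). The values $E_{T,j,i}(\gamma,a)$ with
$i(T)\not\subset[s_e]$ are algebraically independent over $K(\gamma)$, since
they are part of a coordinate system on the generic fibre of
$I\rightarrow\GL_s$. The corresponding coefficients of $g'$ involve disjoint
sets of these values, so they are algebraically independent too. The linear
forms attached to $g'$ are therefore general forms in $s-s_e$ variables. As
$s-s_e\geq C(s_e+1)^{e-1}$, they satisfy (A2).

By induction $g'$ has a zero $v$ of transcendence degree $s-1$ over $K'$, in a
free extension of $K'$. Then $(\gamma v,a)$ is a zero of $g$ of transcendence
degree at least $(s-1)+(m-s)=m-1$ over $K$, with equality because $g\neq 0$.
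\qed

\subsection{Theorem}\label{bounded}
If $w(d)\leq r$, then $Y_{d,N,f}$ is unirational for all $N\geq 2M_r$ and all
$f$. In particular $X^n_d$ is unirational for all $n\geq 2M_r-2$.

\pf
We may assume that $w(d)=r$ and, after moving the other variables into $f$, that
$N=2M$ with $M=M_r$. Let $K$ be the perfect closure of $k(u)$. The left hand
side $g$ of (\ref{cover}) is a form of type $[r]$ in $(x,x')$ plus an element of
$K$. By \ref{weight} and Proposition \ref{induction}, it is enough to find a
basis of $k^{2M}$ in which $g$ is $r$-adapted.

Put $s=s_r$. For $j\in[r]$ and $i:[r]\setminus\{j\}\rightarrow[s]$ consider the
function
$$
\theta_{j,i}(\xi)\,:=\,\prod_{h\neq j}\xi_{i(h)}^{\,q_h/q_j}\qquad(\xi\in k^s).
$$
Its degree $D/q_j-1$ determines $j$, and then its exponents determine $i$. So
these are $M$ distinct monomials, with exponents in $\ZZ[1/p]$, and they are
linearly independent functions on $k^s$. For general
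$\xi^{(1)},\ldots,\xi^{(M)}\in k^s$ the $M\times M$ matrix
$(\theta_{j,i}(\xi^{(\mu)}))$ is thus invertible. As $M\geq s$, the
$\xi^{(\mu)}$ also span $k^s$.

For $\iota\in[s]$, let $v_\iota\in k^{2M}$ be the vector with
$x_\mu=x'_\mu=\xi^{(\mu)}_\iota$. These vectors are independent, and we complete
them to a basis. The form $\sum(x_\mu^D-(x'_\mu)^D)$ vanishes on their span, so
(A1) holds. The forms of \ref{adapted}, written in the original coordinates, are
$$
L_{[r]\setminus\{j\},\,j,\,i}\,=\,
\sum_{\mu=1}^M\theta_{j,i}(\xi^{(\mu)})\,(x_\mu-x'_\mu).
$$
They are independent, so (A2) holds as well.
\qed

\section{Sparse multiples}\label{sparse}

\subsection{Prime moduli}\label{prime moduli}
From now on $\ell$ and $\ell'$ are primes, and for $\ell\neq p$ we write
$\ord_\ell(p)$ for the order of $p$ in $\FF_\ell^\times$. Since $p^j-1$ has at
most $j\log_2p$ prime factors, for any $\delta>0$ we have
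\begin{equation}\label{small order}
\sharp\{\,\ell\leq x\,:\,\ord_\ell(p)<\ell^\delta\,\}\;\leq\;
x^{2\delta}\log_2p.
\end{equation}

For a subgroup $H\subset\FF_\ell^\times$ let
$S_H(a):=\sum_{h\in H}\exp(2\pi\sqrt{-1}\,ah/\ell)$. Given
$c_1,\ldots,c_r\in\FF_\ell^\times$, the number of solutions of
\begin{equation}\label{zero sum}
c_1h_1+\ldots+c_rh_r\,=\,0\qquad(h_j\in H)
\end{equation}
is $\ell^{-1}\sum_{a\in\FF_\ell}\prod_jS_H(ac_j)$. Bourgain, Glibichuk and
Konyagin \cite{BGK} proved that for each $\delta>0$ there are $\eta>0$ and
$\ell_\delta$ such that
$$
|S_H(a)|\,\leq\,\ell^{-\eta}\,\sharp H\qquad\mbox{if}\quad
\ell>\ell_\delta,\quad \sharp H\geq\ell^\delta,\quad a\neq 0.
$$
Fix an integer $r_\delta\geq\max(2,1/\eta)$. If $\ell>\ell_\delta$,
$\sharp H\geq\ell^\delta$ and $r\geq r_\delta$, the term $a=0$ is larger than
the sum of the absolute values of the others, so (\ref{zero sum}) has a
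solution.

For a composite modulus one cannot simply combine solutions by the Chinese
remainder theorem, because the orders of $p$ modulo the various primes have
common factors. The next proof shows that these factors are usually small enough
to treat the primes one at a time, in increasing order.

\subsection{Proposition}\label{tight}
For every $\varepsilon>0$ there is an integer $R=R(p,\varepsilon)$ such that,
for all $x$, at most $\varepsilon x$ integers $d\leq x$ prime to $p$ have
$w(d)>R$.

\pf
Let $\lambda(m)$ be the exponent of the group $(\ZZ/m\ZZ)^\times$. For a prime
$\ell$, let $d_{<\ell}$ be the largest divisor of $d$ all of whose prime factors
are less than $\ell$, and put
$$
g_\ell(d)\,:=\,\gcd(\ell-1,\lambda(d_{<\ell})).
$$
Let $B\geq\max(p,16,\ell_{1/6})$ and $B'$ be parameters, and let $d_0$ be the
largest divisor of $d$ with no prime factor greater than $B$. We call $d$
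{\it good} if $d_0\leq B'$ and if every prime factor $\ell>B$ of $d$ satisfies
$$
\mbox{(i)}\ \ \ell^2\nmid d,\qquad
\mbox{(ii)}\ \ \ord_\ell(p)\geq\ell^{1/3},\qquad
\mbox{(iii)}\ \ g_\ell(d)\leq\ell^{1/6}.
$$

Let $d$ be good and prime to $p$, and put $r=d_0r_{1/6}$. The congruence
$p^{a_1}+\ldots+p^{a_r}\equiv 0$ holds modulo $d_0$ with all $a_j=0$. Suppose
that it has been solved modulo $d_{<\ell}$, for a prime factor $\ell>B$ of $d$.
It remains true if we add multiples of $\lambda(d_{<\ell})$ to the $a_j$. Modulo
$\ell$, this multiplies the $p^{a_j}$ by arbitrary elements of the group $H$
generated by $p^{\lambda(d_{<\ell})}$, and
$$
\sharp H\,\geq\,\ord_\ell(p)/g_\ell(d)\,\geq\,\ell^{1/6}.
$$
By \ref{prime moduli}, with $c_j=p^{a_j}$, we get a solution modulo
$\ell\,d_{<\ell}$. In view of (i), we finally reach a solution modulo $d$. Thus
$w(d)\leq B'r_{1/6}$.

It remains to count the $d\leq x$ which are not good. At most
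$x\sum_{\ell>B}\ell^{-2}$ of them violate (i). At most $x\sum 1/\ell$ violate
(ii), the sum being over the $\ell>B$ with $\ord_\ell(p)<\ell^{1/3}$, and this
series converges by (\ref{small order}).

For (iii), fix $\ell>B$ and a prime power $m$ dividing $\ell-1$. If $m$ divides
$\lambda(d_{<\ell})$, then either $m$ divides $d$, or $d$ has a prime factor
$\ell'<\ell$ with $\ell'\equiv 1$ mod $m$. The sum of $1/\ell'$ over all primes
$\ell'<\ell$ in this residue class is $O(\log\log\ell/\varphi(m))$, with an
absolute constant; this is a standard consequence of the Brun--Titchmarsh
inequality, see \cite{EGPS}. As $\varphi(m)\geq m/2$, we find, with $\Lambda$
the von Mangoldt function,
$$
\sum_{d\leq x,\ \ell\mid d}\log g_\ell(d)\;\ll\;
\frac{x\log\log\ell}{\ell}\sum_{m\mid\ell-1}\frac{\Lambda(m)}{m}\;\ll\;
\frac{x(\log\log\ell)^2}{\ell}.
$$
In the last step the terms with $m\leq\log\ell$ contribute $O(\log\log\ell)$ to
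the sum, and the others contribute at most $1$, since
$\sum_{m\mid\ell-1}\Lambda(m)=\log(\ell-1)$. It follows that the number of
$d\leq x$ which violate (iii) is
$$
\ll\;x\sum_{\ell>B}\frac{(\log\log\ell)^2}{\ell\log\ell},
$$
and this series over the primes also converges. So we can fix $B$, independent
of $x$, such that at most $\varepsilon x/2$ integers $d\leq x$ violate one of
(i), (ii), (iii). Finally,
$\sum_{d\leq x}\log d_0\leq x\sum_{\ell\leq B}(\log\ell)/(\ell-1)$. For a large
enough integer $B'$, at most $\varepsilon x/2$ integers $d\leq x$ therefore have
$d_0>B'$.
\qed

\subsection{Theorem}\label{main}
Let $p$ be any prime, and consider Fermat varieties in characteristic $p$.

\smallskip
(1) For every $\varepsilon>0$ there is an $n_0=n_0(p,\varepsilon)$ with the
following property. For all $x$, and for all but at most $\varepsilon x$ of the
integers $d\leq x$ prime to $p$, the variety $X^n_d$ is unirational for every
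$n\geq n_0$. Consequently, if $n(d)\rightarrow\infty$, then $X_d^{n(d)}$ is
unirational for all $d$ prime to $p$ outside a set of density zero.

\smallskip
(2) For every $n$, the degrees $d$ prime to $p$ for which $X^n_d$ is not
unirational have positive lower density.

\smallskip
(3) For every $\delta>0$ there is an $n_1=n_1(\delta)$, independent of $p$, such
that for all but $O_{p,\delta}(x^\delta)$ of the primes $\ell\leq x$ the variety
$X^n_\ell$ is unirational for every $n\geq n_1$.

\pf
For (1), take $R$ as in Proposition \ref{tight} and apply Theorem \ref{bounded}
with $n_0=2M_R-2$. If $n(d)\rightarrow\infty$, then $n(d)\geq n_0$ for all large
$d$, so the exceptional degrees have upper density at most $\varepsilon$, and
$\varepsilon$ is arbitrary. Part (2) follows from \ref{obstructions}(a).

For (3), let $\ell>\ell_{\delta/2}$ and $\ord_\ell(p)\geq\ell^{\delta/2}$. Then
(\ref{zero sum}), with $H$ generated by $p$ and all $c_j=1$, gives
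$w(\ell)\leq r:=r_{\delta/2}$, and we take $n_1=2M_r-2$. By (\ref{small order})
there are $O_{p,\delta}(x^\delta)$ other primes up to $x$.
\qed

\subsection{Comparison with the classical case}\label{comparison}
If $d$ divides some $p^\nu+1$, then $p$ has even order modulo each odd prime
factor of $d$. So $d$ has no prime factor $\ell\equiv 3$ mod $4$ modulo which $p$
is a non-zero square. The reciprocals of these primes have a divergent sum, hence
such $d$ have density zero. Almost none of the degrees in Theorem \ref{main}(1)
are thus covered by the criterion of \cite{SK}.

Since $f$ is arbitrary in Theorem \ref{bounded}, the same degrees also give large
families of smooth unirational hypersurfaces of general type in a fixed dimension,
namely $Z(x_1^d+\ldots+x_{n_0+2}^d+f(u))$ with $d$ large and $f$ any non-singular
form of degree $d$ in a fixed number of variables.

\section{An example: weight three}

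\subsection{Lines}\label{lines}
The numbers $M_r$ are very large. For $r=3$ one can do much better by using a
single line, as in the constructions with highly tangent lines of \cite{Ch}. Let
$D=q_1+q_2+q_3$ be as in \ref{weight}. For $\alpha,\beta,\gamma\in k^6$ we put
$$
\tri{\alpha,\beta,\gamma}\,:=\,
\sum_{i=1}^6\alpha_i^{q_1}\beta_i^{q_2}\gamma_i^{q_3},
$$
which is additive in each argument. With $M=6$, $x=y+h$ and $x'=y$, the sum in
(\ref{cover}) becomes
$$
F(h,y)\,:=\,\tri{y+h,y+h,y+h}-\tri{y,y,y}.
$$
Suppose that $z,h\in k^6$ satisfy
\begin{equation}\label{isotropic}
\tri{h,z,z}\,=\,\tri{z,h,z}\,=\,\tri{z,z,h}\,=\,0.
\end{equation}
After taking roots, these are three linear conditions on $h$. We define six
linear forms in $v\in k^6$, which by (\ref{isotropic}) all vanish at $v=z$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{lll}
\lambda_1=\tri{v,z,h}^{1/q_1},\quad&
\lambda_3=\tri{z,v,h}^{1/q_2},\quad&
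\lambda_5=\tri{h,z,v}^{1/q_3},\\
\lambda_2=\tri{v,h,z}^{1/q_1},&
\lambda_4=\tri{h,v,z}^{1/q_2},&
\lambda_6=\tri{z,h,v}^{1/q_3}.
\end{array}
$$
Expanding $F$ and using (\ref{isotropic}), we get
\begin{equation}\label{expansion}
F(h,y+tz)\,=\,F(h,y)+t^{q_1}A_1+t^{q_2}A_2+t^{q_3}A_3,
\end{equation}
where
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l}
A_1=\lambda_3(y)^{q_2}+\lambda_6(y)^{q_3}+\tri{z,h,h},\\
A_2=\lambda_1(y)^{q_1}+\lambda_5(y)^{q_3}+\tri{h,z,h},\\
A_3=\lambda_2(y)^{q_1}+\lambda_4(y)^{q_2}+\tri{h,h,z}.
\end{array}
$$

\subsection{The variety $U$}\label{U}
Let $U$ be the set of solutions $(z,h)$ of (\ref{isotropic}) at which the three
linear conditions on $h$ are independent and $\lambda_1,\ldots,\lambda_5$ are
independent. We show that $U$ is not empty. By \ref{free} it is then irreducible
of dimension $9$, and the perfect closure of $k(U)$ is a free extension of $k$.

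For general $e_1,e_2,e_3\in k$ let
$$
\eta:=(e_1,\,e_2,\,e_3,\,e_1-e_2,\,e_1-e_3,\,e_2-e_3),
$$
which we think of as the edges of a tetrahedron. Three of its faces give the
vectors
$$
b^{(1)}=(1,-1,0,-1,0,0),\qquad b^{(2)}=(1,0,-1,0,-1,0),
$$
$$
b^{(3)}=(0,1,-1,0,0,-1).
$$
A combination $b=\sigma_1b^{(1)}+\sigma_2b^{(2)}+\sigma_3b^{(3)}$ satisfies
$\sum b_i\eta_i^q=0$ for every power $q$ of $p$, and for general $\sigma$ all
$b_i$ are non-zero. Choose $z_i$ with $z_i^D=b_i$ and put $h_i=\eta_iz_i$. Then
(\ref{isotropic}) holds. In the coordinates $v_i/z_i$ on $k^6$, the three linear
conditions have coefficients $b_i^{1/q_j}$, for $j=1,2,3$, and
$\lambda_1,\ldots,\lambda_5$ have coefficients
$$
b_i^{1/q_1}\eta_i^{q_3/q_1},\quad b_i^{1/q_1}\eta_i^{q_2/q_1},\quad
b_i^{1/q_2}\eta_i^{q_3/q_2},\quad b_i^{1/q_2}\eta_i^{q_1/q_2},\quad
b_i^{1/q_3}\eta_i^{q_1/q_3}.
$$
We have $b_i^{1/q_j}=\sum_\mu\sigma_\mu^{1/q_j}b_i^{(\mu)}$. The maximal minors
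of these two matrices are polynomials of degree at most $2$ in each of the nine
quantities $\sigma_\mu^{1/q_j}$. Since $q_{j+1}\geq 3q_j$, different monomials
of this kind are different monomials in $\sigma$. To show that a minor is
non-zero for general $\sigma$, we may therefore treat the nine quantities as
independent variables. We set $\sigma_\mu^{1/q_j}$ equal to $1$ if $\mu=j$ and to
$0$ otherwise, so that $b_i^{1/q_j}$ becomes $b_i^{(j)}$.

The first matrix now has the independent rows $b^{(1)},b^{(2)},b^{(3)}$. In the
second one, $\lambda_1,\lambda_2$ involve only the coordinates $1,2,4$, and
$\lambda_3,\lambda_4$ only the coordinates $1,3,5$. The minor on the columns
$(1,2),(3,5),(6)$ is thus block triangular. Its diagonal blocks are invertible
because $\eta_1/\eta_2$, $\eta_3/\eta_5$ and $\eta_6$ are general. Hence $U$ is
not empty.

\subsection{Theorem}\label{three}
If $d$ divides a sum of three powers of $p$, then $Y_{d,12,f}$ is unirational for
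every non-constant $f$. In particular $X^n_d$ is unirational for all $n\geq 11$.

\pf
Let
$$
W\,:=\,\{\,(z,h,y)\in U\times\Aff^6\,:\;A_2=A_3=0\,\}.
$$
Over the open subset $z_i\neq 0$ of $U$, the functions
$\lambda_1(y),\ldots,\lambda_5(y)$ and $t:=y_i/z_i$ are linear coordinates for
$y$, in which $z=(0,\ldots,0,1)$. The two equations determine $\lambda_1(y)$ and
$\lambda_2(y)$ from $\lambda_5(y)$ and $\lambda_4(y)$, and they leave
$\lambda_3(y),\lambda_4(y),\lambda_5(y),t$ free. So $W$ is irreducible of
dimension $13$, and the perfect closure $E$ of $k(W)$ is a free extension of $k$,
generated by these four functions and nine generators coming from $U$.

Write $y=y_0+tz$, so that $y_0$ does not depend on $t$. The $A_j$ have the same
values at $y$ and at $y_0$, and (\ref{expansion}) gives
$$
F(h,y)\,=\,F(h,y_0)+t^{q_1}A_1\qquad\mbox{on }W.
$$
The form $\lambda_6$ vanishes at $z$, so it is a combination of
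$\lambda_1,\ldots,\lambda_5$. As a polynomial in the generator $\lambda_3(y)$,
the function $A_1$ has the term $\lambda_3(y)^{q_2}$ and otherwise only terms of
degree $0$ and $q_3$. Thus $A_1\neq 0$, and we can replace the generator $t$ by
$F$. This shows that $E$ is the perfect closure of a rational function field
$k(F,t_1,\ldots,t_{12})$.

Next we show that $W\rightarrow\Aff^{12}$, $(z,h,y)\mapsto(h,y)$, is dominant. It
is enough to find a point of $W$ at which the fibre has dimension at most one.
For fixed $(h,y)$, the fibre lies in the zero locus of the five polynomials in $z$
$$
\tri{z,z,h}^{1/q_1},\quad\tri{z,h,z}^{1/q_1},\quad\tri{h,z,z}^{1/q_2},\quad
A_2^{1/q_2},\quad A_3^{1/q_3}.
$$
The first three have differentials $\lambda_1,\lambda_2,\lambda_4$. The last two
are linear in $z$, with differentials
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l}
\alpha_2(v)=\bigl(\tri{y,v,h}+\tri{h,v,y}+\tri{h,v,h}\bigr)^{1/q_2},\\
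\alpha_3(v)=\bigl(\tri{y,h,v}+\tri{h,y,v}+\tri{h,h,v}\bigr)^{1/q_3}.
\end{array}
$$
If $(z,h,y)\in W$, then also $(z,h,y+\tau z)\in W$ for all $\tau\in k$. At this
point $\alpha_2$ and $\alpha_3$ are replaced by
$$
\alpha_2+\tau^{q_1/q_2}\lambda_3+\tau^{q_3/q_2}\lambda_4,\qquad
\alpha_3+\tau^{q_1/q_3}\lambda_6+\tau^{q_2/q_3}\lambda_5.
$$
In the wedge product of the five differentials the term
$\tau^{q_3/q_2}\lambda_4$ drops out, and the term of highest degree in $\tau$ is
$$
\tau^{\,q_1/q_2+q_2/q_3}\;
\lambda_1\wedge\lambda_2\wedge\lambda_4\wedge\lambda_3\wedge\lambda_5\;\neq\;0.
$$
So the differentials are independent for general $\tau$, as required.

It follows that $(h,y)$ has transcendence degree $11$ over $k(F)$. As $f$ is not
constant, there is an embedding of $E$ in the perfect closure of
$k(u,t_1,\ldots,t_{12})$ which fixes the $t_i$ and sends $F$ to $-f(u)$. The
fields $k(u)$ and $k(f,t_1,\ldots,t_{12})$ are algebraically independent over
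$k(f)$, so the image of $(h,y)$ has transcendence degree $11$ over $k(u)$. We
have found a solution of (\ref{cover}) of transcendence degree $11+m$ in a free
extension of $k$, and the theorem follows from \ref{weight}.
\qed

\subsection{Prime degrees}\label{primes}
For any subgroup $H\subset\FF_\ell^\times$, the classical bound for Gauss sums
gives $|S_H(a)|\leq\sqrt\ell$ for $a\neq 0$, and
$\sum_a|S_H(a)|^2=\ell\,\sharp H$. The equation $h_1+h_2+h_3=0$ therefore has at
least $(\sharp H)^3/\ell-\sqrt\ell\,\sharp H$ solutions in $H$. By Theorem
\ref{three},
$$
X^n_\ell\ \mbox{ is unirational if }\ n\geq 11\ \mbox{ and }\
\ord_\ell(p)>\ell^{3/4}.
$$
Since $\ell-1$ has $\ell^{o(1)}$ divisors, at most $\ell^{3/4+o(1)}$ residue
classes modulo $\ell$ have order at most $\ell^{3/4}$. So the Fermat variety of a
large prime degree $\ell$ and of dimension $n\geq 11$ is unirational in
characteristic $p$ for a set of primes $p$ of density at least
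$1-\ell^{-1/4+o(1)}$. For $\ell\equiv 3$ mod $4$, the criterion of \cite{SK}
covers a set of density $1/2$.

Finally, suppose that $\ell\geq 23$ and that $(\ell-1)/2$ is also prime, as for
$\ell=23,47,59,83$. Then $(\ell-1)/2>\ell^{3/4}$, so a prime $p\neq\ell$ either
has order greater than $\ell^{3/4}$ or is $\pm1$ modulo $\ell$. The case
$p\equiv-1$ is the classical one (\cite{SK}, \cite{Sm}), and the case
$p\equiv 1$ is \ref{obstructions}(b). Hence, for these $\ell$, for $p\neq\ell$
and for $11\leq n\leq\ell-2$,
$$
X^n_\ell\ \mbox{ is unirational}\qquad\Longleftrightarrow\qquad
p\not\equiv 1\ \mbox{ mod }\ \ell.
$$

\end{document}
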